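\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\aut}{Aut}

\begin{document}

\title[Closed groups with an alternating quotient]{An $m$-closed group with an alternating quotient has exponential degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite graph whose automorphism group maps onto the alternating group $\alt(n)$. It is a long-standing question whether the size of $X$ can be polynomial in~$n$. We prove that $X$ has at least $\binom{n}{\lfloor n/2\rfloor}$ vertices if $n\ge 15$. More generally, if $m\ge2$ and $n\ge\max\{15,3m+2\}$, then an $m$-closed permutation group which maps onto $\alt(n)$ has degree at least $\binom{n}{\lceil (n-1)/m\rceil}$. Both bounds are sharp up to an absolute constant factor.
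\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$ and let $m\ge2$. The permutations of $\Omega$ which preserve every orbit of $G$ on $\Omega^m$ form a group $G^{(m)}$, the {\it $m$-closure} of~$G$ introduced by Wielandt~\cite{W}, and $G$ is {\it $m$-closed} if $G^{(m)}=G$. The automorphism group of a graph is $2$-closed. Conversely, every permutation group is induced by the automorphism group of some graph on an invariant set of vertices; see~\cite{B95}. Here we ask how large the graph must be.

The question arises in the theory of isomorphism testing, where one would like to replace a given permutation group by a small graph. In 1982 Hoffmann~\cite{H} recorded the problem whether every permutation group of degree $n$ arises from a combinatorial structure of size polynomial in~$n$. The natural test case is $\alt(n)$. Answering a question of Babai~\cite{B81}, Liebeck~\cite{L} proved that a graph $X$ with $\aut(X)\cong\alt(n)$ has at least $2^n-n-2$ vertices when $n$ is large.

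If $\aut(X)$ is only required to map onto $\alt(n)$, then the kernel is unrestricted. The extension need not split, even when the degree of the group is quadratic in~$n$; see~\cite{GL}. The problem of extending Liebeck's exponential bound to this setting is posed by Babai in~\cite{B22}. Jaffke, de Oliveira Oliveira and Tiwary~\cite{JOT} obtained superpolynomial bounds for connected graphs of treewidth and valency $o(n/\log n)$ which induce $\alt(n)$ on $n$ vertices. For arbitrary graphs, they note that no superpolynomial bound is known for $\alt(n)$, or for any other explicit sequence of permutation groups.

We solve this problem, and its analogue for every~$m$.

\begin{theorem}\label{main}
Let $m\ge2$, let $n\ge\max\{15,3m+2\}$, and let $t=\lceil (n-1)/m\rceil$. An $m$-closed permutation group which maps onto $\alt(n)$ has degree at least $\binom nt$. There exists such a group of degree $2\binom nt+n$.
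\end{theorem}

The two assertions are proved in Theorems~\ref{lower} and~\ref{upper}. The case $m=2$, together with Theorem~\ref{graph}, gives the following.

\begin{theorem}\label{maingraph}
Let $n\ge15$. A graph whose automorphism group maps onto $\alt(n)$ has at least $\binom n{\lfloor n/2\rfloor}$ vertices. There exists a connected graph with $4\binom n{\lfloor n/2\rfloor}+n$ vertices whose automorphism group induces $\alt(n)$ on an invariant set of $n$ vertices.
\end{theorem}

Thus the least number of vertices has order $2^n/\sqrt n$, whether $\alt(n)$ is prescribed as an abstract quotient or as a constituent. A kernel saves a factor of order $\sqrt n$ over Liebeck's bound, and no more. Relations of higher arity do not help if their tuples are listed: the automorphism group of a relational structure is $2$-closed on the set of all points and listed tuples, so the same lower bound holds for the size of that set.

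Our argument has some resemblance to the proof by O'Brien, Ponomarenko, Vasil'ev and Vdovin~\cite{OPVV} that the $3$-closure preserves solvability. They control the group which the closure of a wreath product induces on the index set by examining one tuple at a time. Following Wielandt, they prove that a group is closed by descending through stabilizers to the trivial group, losing one unit of arity at each step. We consider an arbitrary extension of $\alt(n)$, and use a different descent to construct elements of the closure rather than to exclude them.

The proof is organized as follows. Section~\ref{s:back} states the results we need from the literature. Let $G$ map onto $\alt(\Gamma)$, where $|\Gamma|=n$. In Section~\ref{s:supp} we attach a subgroup $M(S)$ of $G$ to each subset $S$ of $\Gamma$ which is not too large. In Section~\ref{s:lift} we carry out the descent, and deduce that every permutation of $\Gamma$, even or odd, lifts to a compatible family of cosets of these subgroups (Theorem~\ref{lift}). In Section~\ref{s:low} we show that if $G$ has small degree, then essentially every point is fixed by some $M(S)$. The family which lifts an odd permutation now defines an element of $G^{(m)}$ outside~$G$. Section~\ref{s:up} contains the examples.

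\section{Closures and alternating quotients: background theory}\label{s:back}

All groups and sets are finite, and groups act on the right. We use the following criterion, which restates the definition of the closure; compare \cite[Theorem~4.7]{W} and \cite[Lemma~2.2]{OPVV}.

\begin{lemma}\label{crit}
Let $G\le\sym(\Omega)$. A permutation $h$ of $\Omega$ lies in $G^{(m)}$ if and only if its restriction to each set of at most $m$ points is the restriction of an element of~$G$.
\end{lemma}

In particular, $G^{(m)}$ is $m$-closed and preserves every $G$-invariant relation of arity at most~$m$.

If $T\subseteq\Gamma$, then we regard $\alt(T)$ as a subgroup of $\alt(\Gamma)$. A {\it bisection} of $\Gamma$ is an unordered partition into two halves of equal size. The subgroups of small index in $\alt(\Gamma)$ are described in \cite[Theorem~5.2A]{DM}.

\begin{theorem}\label{index}
Let $|\Gamma|=n\ge10$, let $1\le t\le n/2$, and let $H\le\alt(\Gamma)$ have index less than $\binom nt$. One of the following holds:
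\begin{enumerate}
\item[(i)] there is an $H$-invariant $S\subseteq\Gamma$ with $|S|<t$ and $\alt(\Gamma\setminus S)\le H$;
\item[(ii)] $n$ is even and $H$ is the stabilizer of a bisection, of index $\frac12\binom n{n/2}$.
\end{enumerate}
\end{theorem}

The next statement is the transitive case of Babai's Unaffected Stabilizer Theorem \cite[Theorem~1.3.1(a)]{B16}. It is the only place where our proof depends on the classification of finite simple groups.

\begin{theorem}\label{babai}
Let $H$ be a transitive group of degree $d$ and let $\psi:H\to\alt(\ell)$ be an epimorphism. If $\ell>\max\{8,\,2+\log_2d\}$, then $\psi$ maps each point stabilizer of $H$ to a proper subgroup of $\alt(\ell)$.
\end{theorem}

Finally, we need a theorem of Schur; see for example \cite[(33.15)]{A}.

\begin{theorem}\label{schur}
If $\ell\ge8$, then the kernel of a perfect central extension of $\alt(\ell)$ has order at most~$2$. If it has order $2$, then the preimages of a product of two disjoint transpositions have order~$4$.
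\end{theorem}

\section{Normal supplements in stabilizers}\label{s:supp}

In Sections~\ref{s:supp}--\ref{s:low}, let $\Gamma$ be a set of cardinality $n\ge15$, and let $\varphi:G\to\alt(\Gamma)$ be an epimorphism with kernel~$K$. The group $G$ acts on $\Gamma$ through $\varphi$, and $G_{(S)}$ is the pointwise stabilizer of $S\subseteq\Gamma$. Put $r=\lfloor n/2\rfloor-1$, so that
\begin{equation}\label{r}
2r\le n-2\quad\text{and}\quad n-r\ge9.
\end{equation}
A subset of $\Gamma$ is {\it small} if it has at most $r$ elements.

Let $|S|\le n-5$. Now $\varphi(G_{(S)})=\alt(\Gamma\setminus S)$ is perfect. If two normal subgroups of $G_{(S)}$ map onto this group, then so does their commutator subgroup, and hence so does their intersection. Thus there is a unique smallest normal subgroup $M(S)$ of $G_{(S)}$ which maps onto $\alt(\Gamma\setminus S)$. Put
$$
N(S)=M(S)\cap K.
$$

\begin{lemma}\label{basic}
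Let $|S|\le n-5$. The following hold:
\begin{enumerate}
\item[(i)] $M(S)$ is perfect, and $g^{-1}M(S)g=M(S^g)$ for all $g\in G$;
\item[(ii)] $N(S)$ is normal in $K$, and $[K,M(S)]\le N(S)$;
\item[(iii)] if $R\subseteq S$, then $M(S)\le M(R)$ and $N(S)\le N(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from the minimality and uniqueness of $M(S)$. Item (ii) holds because $K$ and $M(S)$ are both normal in $G_{(S)}$. For (iii), observe that $M(R)\cap G_{(S)}$ is normal in $G_{(S)}$ and maps onto $\alt(\Gamma\setminus S)$.
\end{proof}

The following lemma allows us to move a point of $\Gamma$ without disturbing the groups $G_{(S)}/M(S)$ attached to the small subsets of a given set.

\begin{lemma}\label{move}
Let $V\subseteq\Gamma$ with $|V|\le n-4$, and let $b,c\in\Gamma\setminus V$. There exists $h\in G_{(V)}$ such that $b^h=c$ and $h\in M(S)$ for every small $S\subseteq V$.
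\end{lemma}

\begin{proof}
Let $L_1,\ldots,L_q$ be the groups $M(S)\cap G_{(V)}$, where $S$ runs over the small subsets of~$V$. Each is normal in $G_{(V)}$ and maps onto $\alt(\Gamma\setminus V)$. Their intersection contains the iterated commutator $[L_1,\ldots,L_q]$, whose image is a term of the lower central series of $\alt(\Gamma\setminus V)$. This term is $\alt(\Gamma\setminus V)$ if $|V|\le n-5$, and contains the Klein four-group if $|V|=n-4$. In both cases it is transitive on $\Gamma\setminus V$.
\end{proof}

\begin{lemma}\label{product}
Let $R,S\subseteq\Gamma$ have cardinality at most $n-5$. If $R\cap S$ is small and $R\cup S\ne\Gamma$, then
$$
N(R\cap S)=N(S)N(R).
$$
\end{lemma}

\begin{proof}
Put $Q=R\cap S$ and $H=\langle M(R),M(S)\rangle$, so $H\le M(Q)$. The sets $\Gamma\setminus R$ and $\Gamma\setminus S$ meet, and so their alternating groups generate $\alt(\Gamma\setminus Q)$. Hence $G_{(Q)}=HK$. Since $K$ normalizes $H$, it follows that $H$ is normal in $G_{(Q)}$. Thus $H=M(Q)$.

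Put $N=N(S)N(R)$, a normal subgroup of $K$ contained in $N(Q)$. By Lemma~\ref{basic}(ii), both $[K,M(R)]$ and $[K,M(S)]$ lie in~$N$. Therefore $M(Q)$ normalizes $N$ and centralizes $K/N$. Consequently, $M(Q)/N$ is a perfect central extension of $\alt(\Gamma\setminus Q)$ with kernel $N(Q)/N$.

Since $M(R)\cap K\le N$, the subgroup $M(R)N/N$ maps isomorphically onto $\alt(\Gamma\setminus R)$. So some product of two disjoint transpositions has a preimage of order~$2$. But $|\Gamma\setminus Q|\ge9$ by~\eqref{r}, and Theorem~\ref{schur} implies that $N(Q)=N$.
\end{proof}

\section{Lifting permutations to families of cosets}\label{s:lift}

Let $\sigma\in\sym(\Gamma)$, and let $\mathcal W$ be a collection of small sets which is closed under taking subsets. A {\it $\sigma$-family} on $\mathcal W$ is a function $f$ which assigns to each $S\in\mathcal W$ a coset $f(S)=M(S)g_S$, where $g_S\in G$ agrees with $\sigma$ on $S$, such that
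\begin{equation}\label{nested}
f(S)\subseteq f(R)\quad\text{whenever } R\subseteq S.
\end{equation}
Observe that $\varphi(f(S))$ consists of all even permutations which agree with $\sigma$ on~$S$. A family {\it on a set} $W\subseteq\Gamma$ is a family on the collection of its small subsets. Two families {\it agree} if they take the same value wherever both are defined. We write $W-c$ for $W\setminus\{c\}$.

\begin{theorem}\label{lift}
For every $\sigma\in\sym(\Gamma)$ there exists a $\sigma$-family on~$\Gamma$.
\end{theorem}

To prove the theorem we introduce some notation. If $\sigma=1$, then the value of a family at $S$ is an element of the group $G_{(S)}/M(S)$. The $1$-families on $W$ form a group $A(W)$ under pointwise multiplication. If $a\in A(W)$, and $f$ and $f'$ are $\sigma$-families on $W$, then we define
$$
(af)(S)=a(S)f(S)\quad\text{and}\quad (f'f^{-1})(S)=f'(S)f(S)^{-1}
$$
as products of subsets of~$G$. Since $M(S)$ is normal in $G_{(S)}$, the first is a $\sigma$-family, the second lies in $A(W)$, and $(f'f^{-1})f=f'$.

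For $I\subseteq W$, define the subgroup
$$
A_I(W)=\{a\in A(W):\ a(S)=1\text{ whenever } I\not\subseteq S\}.
$$
These are the stabilizers through which we descend. A value $a(S)\ne1$ involves at most $r-|I|$ points outside $I$, and $A_I(W)$ is trivial if $|I|>r$. We call $I\subseteq\Gamma$ {\it good} if the restriction map
$$
A_I(W)\to A_I(W-c)
$$
is surjective whenever $I\subseteq W\subseteq\Gamma$, $|W|\ge2r-|I|$, and $c\in W\setminus I$.

We show that every set is good. This is a nonabelian counterpart of the bound of Church and Ellenberg on torsion in FI-modules \cite[Theorem~E and Corollary~F]{CE}, and the groups $A_I(W)$ play the part of their iterated derivatives. The proof of the first lemma is Moore's argument that simplicial groups satisfy the Kan condition; see \cite[Theorem~17.1]{M}.

\begin{lemma}\label{horn}
Assume that every set containing $I$ is good. Let $I\subseteq W$ with $|W|\ge2r-|I|$, and let $J\subseteq W\setminus I$. If the families $a_j\in A_I(W-j)$, $j\in J$, agree pairwise, then they have a common extension in $A_I(W)$.
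\end{lemma}

\begin{proof}
We use induction on $|J|$, the case $J=\varnothing$ being trivial. Let $c\in J$ and $J'=J-c$, and let $a\in A_I(W)$ extend $a_j$ for all $j\in J'$. Consider the family $d=a^{-1}a_c$ on $W-c$. If a small $S\subseteq W-c$ omits some $j\in J'$, then $a(S)=a_j(S)=a_c(S)$. Hence $d\in A_{I\cup J'}(W-c)$. Since $I\cup J'$ is good, $d$ extends to $d'\in A_{I\cup J'}(W)$. The restriction of $d'$ to $W-j$ is trivial for each $j\in J'$, so $ad'$ is the required extension.
\end{proof}

\begin{lemma}\label{glue}
Let $I$ be small, and assume that every set containing $I$ is good. Let $I\subseteq U\subseteq\Gamma$ with $|U|\ge2r-|I|$, and let $e$ be a $\sigma$-family on the collection of small subsets of $U$ which do not contain~$I$. For $I\subseteq W\subseteq U$, let $F(W)$ be the set of $\sigma$-families on $W$ which agree with~$e$. If $F(W)\ne\varnothing$ whenever $|W|=2r-|I|$, then $F(U)\ne\varnothing$.
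\end{lemma}

\begin{proof}
Let $I\subseteq W\subseteq U$ with $|W|>2r-|I|$, and write $W\setminus I=\{c_1,\ldots,c_w\}$. By induction on $|W|$, we may assume that each $F(W-c_i)$ is nonempty, and must show that $F(W)$ is nonempty.

We construct pairwise agreeing families $f_i\in F(W-c_i)$ in turn. Suppose that $f_1,\ldots,f_{i-1}$ have been chosen, and take any $f\in F(W-c_i)$. For $j<i$, consider the family $f_jf^{-1}$ on $W\setminus\{c_i,c_j\}$. It lies in $A_I(W\setminus\{c_i,c_j\})$, because $f_j$ and $f$ both agree with~$e$. These $i-1$ families agree pairwise. Since $|W-c_i|\ge2r-|I|$, Lemma~\ref{horn} provides a common extension $a\in A_I(W-c_i)$. Now $f_i=af$ lies in $F(W-c_i)$ and agrees with $f_1,\ldots,f_{i-1}$.

Since $|W|>r$, every small $S\subseteq W$ omits some $c_i$ or fails to contain~$I$. Hence one of $f_1,\ldots,f_w,e$ is defined at $S$, and so at every subset of~$S$. These families agree pairwise. Their common values on the small subsets of $W$ therefore satisfy~\eqref{nested} and define an element of $F(W)$.
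\end{proof}

\begin{lemma}\label{good}
Every subset $I$ of $\Gamma$ is good.
\end{lemma}

\begin{proof}
Let $I\subseteq W$ with $|W|\ge2r-|I|$, let $c\in W\setminus I$, and let $a\in A_I(W-c)$. Put $I'=I\cup\{c\}$. On the small subsets of $W$ which do not contain $I'$, define
$$
e(S)=\begin{cases}a(S)&\text{if } c\notin S,\\ 1&\text{if } I\not\subseteq S.\end{cases}
$$
The two rules are consistent, and a rule which applies to $S$ applies to its subsets. Hence, by Lemma~\ref{basic}(iii), $e$ is a $1$-family. It suffices to extend $e$ to a $1$-family on $W$, since such an extension lies in $A_I(W)$ and restricts to~$a$.

If $|I|\ge r$, then no small set contains $I'$, and there is nothing to prove. So let $|I|<r$. By downward induction on $|I|$, every set containing $I'$ is good. We apply Lemma~\ref{glue} with $I'$ and $W$ in place of $I$ and~$U$. Thus it suffices to find a $1$-family on $W'$ which agrees with $e$, whenever
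$$
I'\subseteq W'\subseteq W\quad\text{and}\quad |W'|=2r-|I|-1.
$$

Since $|W'|<|W|$, there exists $b\in W\setminus W'$. Put $V=W'-c$. By~\eqref{r}, $|V|\le2r-2\le n-4$, so we may choose $h$ as in Lemma~\ref{move}. It maps the subset $V\cup\{b\}$ of $W-c$ onto~$W'$. By Lemma~\ref{basic}(i), the formula
$$
a'(S^h)=h^{-1}a(S)h,\qquad S\subseteq V\cup\{b\}\text{ small},
$$
defines a $1$-family $a'$ on~$W'$. It lies in $A_I(W')$, because $h$ fixes $I\subseteq V$ pointwise. If $S\subseteq V$ is small, then $S^h=S$ and $h\in M(S)$, so $a'(S)=a(S)$. Therefore $a'$ agrees with $e$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
Let $W\subseteq\Gamma$ have cardinality~$2r$. Since $2r\le n-2$, some $g\in G$ agrees with $\sigma$ on $W$, and $S\mapsto M(S)g$ is a $\sigma$-family on~$W$. By Lemma~\ref{good}, we may apply Lemma~\ref{glue} with $I=\varnothing$, $U=\Gamma$, and $e$ the empty family.
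\end{proof}

To apply Lemma~\ref{crit} we need a common element of $m$ cosets from a family. The union of the corresponding sets need not be small; the next lemma shows that only their overlaps matter.

\begin{lemma}\label{common}
Let $m\ge2$ and $k\ge3$ satisfy $mk\le n-2$, and let $f$ be a $\sigma$-family on~$\Gamma$. If $S_1,\ldots,S_m\subseteq\Gamma$ have cardinality at most $k$, then
$$
f(S_1)\cap\cdots\cap f(S_m)\ne\varnothing.
$$
\end{lemma}

\begin{proof}
Let $D$ be the set of points which lie in $S_i$ for at least two indices~$i$. Both $k$ and $|D|$ are at most $mk/2\le(n-2)/2$, so $D$ and the $S_i$ are small. Since $mk\le n-2$, there is an even permutation $\pi$ which agrees with $\sigma$ on $S_1\cup\cdots\cup S_m$. Choose $g\in f(D)$ and $g_i\in f(S_i)$, all with image~$\pi$.

Let $R_i$ be the union of the $S_j$ with $j\ne i$. Then
$$
|R_i|\le n-2-k\le n-5,\qquad R_i\cup S_i\ne\Gamma,\qquad R_i\cap S_i=D\cap S_i.
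$$
By~\eqref{nested}, both $g$ and $g_i$ lie in $f(D\cap S_i)$. Hence, by Lemma~\ref{product},
$$
g_ig^{-1}\in N(R_i\cap S_i)=N(S_i)N(R_i).
$$
So there exists $x_i\in N(R_i)$ such that $x_ig\in f(S_i)$. If $j\ne i$, then $S_i\subseteq R_j$, and so $x_j\in N(S_i)$. Since $N(S_i)$ is normal in $K$,
$$
x_1\cdots x_mg\in N(S_i)x_ig\subseteq f(S_i)
$$
for every~$i$.
\end{proof}

\section{Closures of groups of small degree}\label{s:low}

We retain the notation of Section~\ref{s:supp}, and assume in addition that $G\le\sym(\Omega)$, where
\begin{equation}\label{hyp}
m\ge2,\qquad n\ge3m+2,\qquad t=\lceil(n-1)/m\rceil,\qquad |\Omega|<\binom nt.
\end{equation}
Note that $4\le t\le\lfloor n/2\rfloor$ and $m(t-1)\le n-2$.

For $\alpha\in\Omega$, the index of $\varphi(G_\alpha)$ in $\alt(\Gamma)$ is at most $|\Omega|$, so Theorem~\ref{index} applies. We call $\alpha$ {\it ordinary} in case~(i) and {\it exceptional} in case~(ii). If $\alpha$ is ordinary, then the set $S$ in~(i) is the complement of the unique orbit of $\varphi(G_\alpha)$ of length greater than $n/2$. We denote it by $S(\alpha)$. It is small, and $S(\alpha^g)=S(\alpha)^g$ for all $g\in G$.

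\begin{lemma}\label{points}
Assume~\eqref{hyp} and let $\alpha\in\Omega$.
\begin{enumerate}
\item[(i)] If $\alpha$ is ordinary, then $M(S(\alpha))$ fixes~$\alpha$.
\item[(ii)] If $\alpha$ is exceptional, then $m=2$, and the action of $G$ on $\alpha^G$ is equivalent to its action on the bisections of~$\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $S=S(\alpha)$ and $s=|S|$, and let $\Delta$ be the orbit of $\alpha$ under $G_{(S)}$. The map $\beta\mapsto S(\beta)$ from $\alpha^G$ onto the set of $s$-subsets of $\Gamma$ has fibers of equal size, and one of them contains~$\Delta$. Now $\binom ns\ge2^s$, and $\binom n{\lfloor n/2\rfloor}\le2^{n-2}$ for $n\ge9$. Therefore
$$
|\Delta|\le|\Omega|\Big/\binom ns<2^{n-s-2}.
$$
Together with~\eqref{r}, this gives $n-s>\max\{8,\,2+\log_2|\Delta|\}$.

Let $C$ be the kernel of the action of $G_{(S)}$ on~$\Delta$. Suppose that $\varphi(C)=1$. Then $\varphi$ induces an epimorphism from the transitive group $G_{(S)}/C$ to $\alt(\Gamma\setminus S)$. Since $\alt(\Gamma\setminus S)\le\varphi(G_\alpha)$, the stabilizer of $\alpha$ also maps onto this group, contrary to Theorem~\ref{babai}. Thus $\varphi(C)$ is a nontrivial normal subgroup of the simple group $\alt(\Gamma\setminus S)$, and so equals it. The minimality of $M(S)$ yields $M(S)\le C\le G_\alpha$.

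(ii) Here $n$ is even and $\frac12\binom n{n/2}\le|\Omega|$. Put $u=\lceil(n-1)/3\rceil$. We claim that $2\binom nu\le\binom n{n/2}$. For $n=16$ and $n=18$ this reads $8736\le12870$ and $37128\le48620$. If $n\ge20$, then $u\ge7$ and $n\ge3u-1$, so $u+2\le n/2$ and
$$
\binom n{n/2}\Big/\binom nu\ge\binom n{u+2}\Big/\binom nu\ge\frac{(2u-1)(2u-2)}{(u+1)(u+2)}\ge2.
$$
Thus $\binom nu\le|\Omega|<\binom nt$. Hence $t>u$, and so $m=2$. Finally,
$$
\tfrac12\tbinom n{n/2}\,|G_\alpha K:G_\alpha|=|\alpha^G|<\tbinom n{n/2}.
$$
So $K\le G_\alpha$, and $G_\alpha$ is the stabilizer in $G$ of a bisection.
\end{proof}

We now establish the lower bound in Theorem~\ref{main}.

\begin{theorem}\label{lower}
If~\eqref{hyp} holds, then $G$ is not $m$-closed.
\end{theorem}

\begin{proof}
Let $\sigma$ be an odd permutation of~$\Gamma$. By Theorem~\ref{lift}, there is a $\sigma$-family $f$ on~$\Gamma$. We define a map $\tau:\Omega\to\Omega$. If $\alpha$ is ordinary, then put
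$$
\alpha^\tau=\alpha^g,\qquad g\in f(S(\alpha));
$$
by Lemma~\ref{points}(i), this does not depend on the choice of~$g$. We identify each orbit of exceptional points with the set of bisections, and let $\tau$ act on it as $\sigma$ does.

\medskip\noindent
{\bf Claim.} {\it On any $m$ points of $\Omega$, the map $\tau$ agrees with an element of~$G$.}
\medskip

If all the points are ordinary, then this follows from Lemma~\ref{common} with $k=t-1$. Otherwise $m=2$ by Lemma~\ref{points}(ii). Let the points be $\alpha$ and $\beta$, where $\alpha$ is exceptional.

Suppose that $\beta$ is ordinary. Choose distinct $x,y\in\Gamma\setminus S(\beta)$ in the same half of~$\alpha$. The permutation $\pi=(x\,y)\sigma$ is even, agrees with $\sigma$ on $S(\beta)$, and satisfies $\alpha^\pi=\alpha^\sigma$. So an element of $f(S(\beta))$ with image $\pi$ agrees with $\tau$ on both points. If $\beta$ is exceptional, then choose distinct $x,y$ which lie in the same half of $\alpha$ and in the same half of $\beta$, and take any preimage of $(x\,y)\sigma$. This proves the claim.

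\medskip
Since $m\ge2$, the claim shows that $\tau$ is injective. Hence $\tau\in G^{(m)}$ by Lemma~\ref{crit}. Suppose that $\tau\in G$, and put $\rho=\sigma\varphi(\tau)^{-1}$. This permutation is odd, and so nontrivial. If there is an exceptional point, then $\rho$ fixes every bisection of $\Gamma$, which is impossible. So every $\alpha\in\Omega$ is ordinary, and
$$
S(\alpha)^\sigma=S(\alpha^\tau)=S(\alpha)^{\varphi(\tau)}.
$$
If $s=|S(\alpha)|>0$ for some $\alpha$, then, letting $\alpha$ run over its orbit, we deduce that $\rho$ fixes every $s$-subset of~$\Gamma$. This too is impossible. Thus $S(\alpha)=\varnothing$ for all $\alpha$, and $M(\varnothing)=1$ by Lemma~\ref{points}(i). But $M(\varnothing)$ maps onto $\alt(\Gamma)$, a contradiction.
\end{proof}

\section{Oriented subsets: constructions}\label{s:up}

Let $m$, $n$ and $t$ be as in Theorem~\ref{main}, and let $\Gamma=\{1,\ldots,n\}$. We use the action of $\sym(\Gamma)$ on oriented subsets; for graphs on which $\alt(n)$ is the whole automorphism group, see~\cite{L}.

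An {\it oriented $t$-set} $[x_1,\ldots,x_t]$ is a tuple of $t$ distinct points of $\Gamma$, taken up to even rearrangement. Let $\Lambda$ be the set of these, so $|\Lambda|=2\binom nt$. The involution $z$ of $\Lambda$ which reverses every orientation commutes with $\sym(\Gamma)$. A point is {\it incident} with $\lambda\in\Lambda$ if it lies in the underlying set of~$\lambda$. The oriented sets $[x,x_2,\ldots,x_t]$ and $[y,x_2,\ldots,x_t]$, where $x\ne y$, are {\it adjacent}. Both relations are invariant under $\sym(\Gamma)$.

\begin{lemma}\label{orient}
Let $h$ be a permutation of $\Gamma\cup\Lambda$ which preserves $\Gamma$, incidence and adjacency. If $h$ induces $\sigma$ on $\Gamma$, then it acts on $\Lambda$ as $\sigma$ or as $z\sigma$.
\end{lemma}

\begin{proof}
The permutation $h\sigma^{-1}$ either fixes or interchanges the two orientations of each $t$-set. If two $t$-sets have $t-1$ common points, then each orientation of one is adjacent to exactly one orientation of the other, so $h\sigma^{-1}$ behaves in the same way on both. Any two $t$-sets are joined by a sequence of such steps.
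\end{proof}

\begin{theorem}\label{upper}
The $m$-closure of $\alt(\Gamma)$ in its action on $\Gamma\cup\Lambda$ induces $\alt(\Gamma)$ on~$\Gamma$.
\end{theorem}

\begin{proof}
Fix $p\in\Gamma$. Since $m(t-1)<n-1\le mt$, we can partition $\Gamma-p$ into $m$ parts of size $t-1$ or $t$, not all of size $t-1$. Add $p$ to each part of size $t-1$, and orient the resulting sets to obtain $\lambda_1,\ldots,\lambda_m\in\Lambda$.

A permutation of $\Gamma$ which fixes every $\lambda_i$ is even. Indeed, it is even on each underlying set. If $p$ lies in exactly one of these sets, then they partition~$\Gamma$. Otherwise $p$ is the only point which does not lie in exactly one of them, so $p$ is fixed and the permutation is even on each part of $\Gamma-p$.

Let $h$ lie in the $m$-closure and induce $\sigma$ on $\Gamma$, so Lemma~\ref{orient} applies. By Lemma~\ref{crit}, $h$ agrees with an even permutation on $\lambda_1,\ldots,\lambda_m$. If $h$ acts on $\Lambda$ as $\sigma$, then it follows that $\sigma$ is even. Suppose that $h$ acts as $z\sigma$. If $m=2$, then the underlying sets of $\lambda_1$ and $\lambda_2$ are disjoint. So $z$ agrees on this pair with a product of two transpositions, and again $\sigma$ is even.

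Finally, let $m\ge3$. Choose disjoint subsets $B_1,B_2,B_3$ of $\Gamma-p$ of size $\lfloor t/2\rfloor$. Form the three $t$-sets $B_i\cup B_j$, with $p$ added to each if $t$ is odd. By Lemma~\ref{crit}, $z=h\sigma^{-1}$ agrees with a permutation of $\Gamma$ on any three elements of~$\Lambda$. So some permutation of $\Gamma$ stabilizes each of the three sets and is odd on each. But such a permutation stabilizes each $B_i$, and fixes $p$ if $t$ is odd. Hence the product of its three signs is $1$, a contradiction.
\end{proof}

\begin{theorem}\label{graph}
Let $n\ge15$. There is a connected graph with $4\binom n{\lfloor n/2\rfloor}+n$ vertices whose automorphism group has $\Gamma$ as an orbit and induces $\alt(\Gamma)$ on it.
\end{theorem}

\begin{proof}
Take $m=2$, so $t=\lfloor n/2\rfloor$. Call a pair $(\lambda,\mu)$ of oriented sets {\it positive} if their underlying sets are disjoint, and listing $\lambda$, then $\mu$, and then the remaining point if $n$ is odd, gives an even arrangement of~$\Gamma$. Let $\Lambda'=\{\lambda':\lambda\in\Lambda\}$ be a copy of~$\Lambda$. Our graph has vertex set $\Gamma\cup\Lambda\cup\Lambda'$ and the following edges:
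\begin{itemize}
\item $\{x,\lambda\}$ and $\{x,\lambda'\}$, where $x\in\Gamma$ is incident with $\lambda$;
\item $\{\lambda,\mu\}$, where $\lambda$ and $\mu$ are adjacent oriented sets;
\item $\{\lambda,\mu'\}$, where $\lambda=\mu$ or $(\lambda,\mu)$ is positive.
\end{itemize}
It is connected and admits $\alt(\Gamma)$. Put $\delta=\binom{n-t}t\in\{1,t+1\}$. The vertices in $\Lambda'$, $\Lambda$ and $\Gamma$ have valencies
$$
t+1+\delta\ <\ t+1+\delta+t(n-t)\ <\ 4\tbinom{n-1}{t-1},
$$
respectively. So an automorphism $h$ preserves these three sets.

Let $h$ induce $\sigma$ on~$\Gamma$. By Lemma~\ref{orient}, it acts on $\Lambda$ as $\sigma$ or $z\sigma$. It acts in the same way on $\Lambda'$, because $\lambda'$ is the only neighbor of $\lambda$ in $\Lambda'$ having the same neighbors in $\Gamma$ as~$\lambda$. Therefore $h$ preserves the set of positive pairs. So does $z$, whereas an odd permutation takes a positive pair to one which is not positive. Hence $\sigma$ is even.
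\end{proof}

\end{document}
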